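\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}[1]{\vspace{1ex}\noindent{\bf #1.}}
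\newcommand{\qed}{\hfill$\square$\vspace{1ex}}

\begin{document}

\title{\large\bf Singular limit in bifurcation and stability for compressible convection equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The low Mach number limit of the compressible Navier--Stokes--Fourier system, for a pure fluid or a mixture, is studied on unbounded time intervals in bounded domains of dimension two and three. It is proved that all solutions which obey an arbitrary fixed bound in the past are governed exactly by one semilinear equation. Its nonlinearity has finite rank and is of class $C^k$ in the Mach number, up to and including zero. The singular limit thus becomes a regular perturbation. As consequences, center manifolds exist uniformly in the Mach number; Hopf bifurcations and nondegenerate periodic solutions of any size pass from the incompressible to the compressible system, together with their nonlinear stability or instability; and hyperbolic incompressible motions are shadowed for all time by compressible ones. In particular, a stable oscillatory convection bifurcates in a compressible doubly diffusive layer.
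\end{abstract}

\section{Introduction}

This paper compares the dynamics of a slightly compressible viscous fluid with that of its incompressible limit. We consider the equations
\begin{align}
\dt\rho+\dv(\rho u)&=0,\label{1.1}\\
\rho(\dt u+u\cdot\nabla u)-Lu+\ep^{-2}\nabla p&=\rho(\ep^{-1}\nabla G+f),\label{1.2}\\
\mathsf C(\dt\Theta+u\cdot\nabla\Theta)+\beta\dv u-\dv(\mathsf K\nabla\Theta)&=\ep^2Q.\label{1.3}
\end{align}
Here $\rho$ is the density, with mean value $1$; $u\in\R^n$, $n=2,3$, is the velocity; and $\Theta\in\R^m$, $m\ge0$, collects the remaining thermodynamic variables, measured from a reference state. The number $\ep>0$ is the Mach number, $G(x)$ is the potential of gravity, with mean value $0$, and $f(x)$ is a further force. We write $L=\nu\Delta+\nu'\nabla\dv$ with constants $\nu>0$, $\nu'\ge0$. The pressure $p$, the vector $\beta$ and the matrices $\mathsf C$, $\mathsf K$ are smooth functions of $(\rho,\Theta)$, and $Q$ is quadratic in $\nabla u$ with coefficients of the same kind. We assume that, at $(\rho,\Theta)=(1,0)$,
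\begin{equation}\label{1.4}
p_\rho=1,\quad \beta=p_\Theta=:b,\quad \mathsf C=I,\quad \mathsf K=:\mathsf K_0\ \text{is symmetric and positive definite}.
\end{equation}
After a normalization, this covers barotropic fluids ($m=0$), the Navier--Stokes--Fourier system ($m=1$) and heat conducting binary mixtures ($m=2$); see section 2.

The system is considered in either of the following settings.
\begin{itemize}
\item[(D)] $\Omega$ is a bounded smooth domain in $\R^n$, or in the product of a Euclidean space and a flat torus, with $\partial\Omega\ne\emptyset$. On $\partial\Omega$ we require $u=v_*$ and $\Theta=\ep\theta_*$. The field $v_*$ is solenoidal in $\Omega$ and tangent to $\partial\Omega$.
\item[(S)] $\Omega=\mathbb T^{n-1}\times(0,1)$. On $\partial\Omega$ we require $u_n=\partial_{x_n}u_j=0$ $(j<n)$ and $\Theta=\ep\theta_*$. All fields are symmetric under each reflection $x_j\mapsto-x_j$, $j<n$, and we put $v_*=0$.
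\end{itemize}
The data $G,f,v_*,\theta_*$ are smooth functions of $x\in\overline\Omega$ and of a parameter $\mu$ in a closed Euclidean ball $M$. They need not be small. As $\ep\to0$ one is led to an incompressible system of Oberbeck--Boussinesq type.

Bifurcation theory for convection is usually carried out for the incompressible system. One would like to know whether the periodic and more complicated motions found in this way, and their stability, belong to the compressible fluid as well. There are two obstacles. The limit is singular, since sound waves have frequencies of order $1/\ep$. Moreover, even for fixed $\ep$, the term $u\cdot\nabla\rho$ loses a derivative, so that the usual theory of smooth semiflows does not apply.

Hsia, Kagei, Nishida and Teramoto \cite{HKNT1,HKNT2} studied the first obstacle in the artificial compressible system. This is a semilinear model in which \eqref{1.1} is replaced by a linear equation for the pressure. For two-dimensional doubly diffusive convection in the setting (S), they showed that the Hopf bifurcation of Bona, Hsia, Ma and Wang \cite{BHMW} persists for small $\ep$, and they located the Floquet multipliers. For large stationary solutions of that model, see \cite{KNT}, where an energy condition on the flow is assumed.

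For the physical equations, Nishida, Padula and Teramoto \cite{NPT} obtained stationary convection patterns and their Oberbeck--Boussinesq limit. Taylor vortices are treated in \cite{K} and traveling waves in \cite{KN}; these solutions are stationary in a suitable frame. At fixed Mach number, Texier and Zumbrun \cite{TZ} proved a Hopf theorem for one-dimensional shock waves. Invariant manifolds for classes of quasilinear equations were constructed by Renardy \cite{R} and by Shatah and Zeng \cite{SZ}. The Oberbeck--Boussinesq limit on finite time intervals was justified in \cite{FN,BFO,FF}. We know of no earlier Hopf or center manifold theorem for \eqref{1.1}--\eqref{1.3} that is uniform in $\ep$.

Our purpose is to remove both obstacles at once, for solutions of any size. Given $R$ and $k$, we shall construct an equation
\[
\dt z=\partial_\sigma z+h(\sigma)P\cH(\ep,\mu,z)
\]
in a fixed Hilbert space, where $P$ has finite rank and $\cH$ is $C^k$ in all variables for $0\le\ep\le\ep_0$. Solutions of this equation yield exact solutions $\cH(\ep,\mu,z)$ of the compressible system if $\ep>0$, and of the incompressible system if $\ep=0$. Every solution bounded by $R$ in $H^4$ for all past times arises in this way (Theorem \ref{thm4.1}). From this we shall deduce:
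\begin{itemize}
\item a center manifold theorem in which the reduced vector field is $C^k$ up to $\ep=0$ (Theorem \ref{thm4.2});
\item Hopf bifurcation with nonlinear exchange of stability (Theorem \ref{thm4.3}), and in particular the counterpart of the result of \cite{HKNT2} for a compressible mixture (Corollary \ref{cor4.4});
\item the persistence of large periodic solutions and of orbits in hyperbolic sets (Theorem \ref{thm4.5}).
\end{itemize}

The proof has three main points. First, we add a feedback which drives finitely many modes towards a prescribed signal. The resulting system has a unique response, and the response solves the original system when it reproduces the signal. The signal has finitely many components and is smoothed in time, so a loss of derivatives does no harm. Second, we prove that the response forgets its past at a rate independent of $\ep$. The feedback does not damp sound waves. However, on average they draw no energy from the underlying flow, however large that flow is, and so viscosity damps them. Third, in higher norms we need only bounds by negative powers of $\ep$. These are compensated by expansions of high order.

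The feedback is taken from data assimilation \cite{AOT,BP} and from the determining forms of Foias, Jolly, Kravchenko and Titi \cite{FJKT}. Related reductions with memory appear in \cite{DT,HR}. The cancellation for sound waves is of the type found by Schochet \cite{S} and Lions and Masmoudi \cite{LM}. The estimates for derivatives of the density follow Matsumura and Nishida \cite{MN} and Beir\~ao da Veiga \cite{BdV}.

Section 2 fixes the notation, and section 3 deals with the incompressible system. The results are stated in section 4. Section 5 contains the linear estimates, and section 6 the proof of the reduction. The statements on bifurcation and stability are proved in section 7.

\section{Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_s$ for the norm of $H^s(\Omega)$, $\langle\cdot\rangle$ for the mean value, and $\nn$ for the outer normal. In case (S) all spaces are restricted to symmetric fields. The class $C^k_b$ consists of maps with bounded continuous derivatives up to order $k$.

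The space $Y^s$ of functions on $\R\times\Omega$ is defined by the norm
\[
|g|_s=\sup_{t\in\R}\sum_{2j+|\alpha|\le s}\|\dt^j\partial_x^\alpha g\|_{L^2((t-1,t)\times\Omega)} .
\]
The part with $j=0$ is denoted by $|g|_{s,x}$. We have $Y^4\subset L^\infty$. Hence, for $s\ge8$, multiplication by an element of $Y^s$ is bounded on $Y^j$ for $j\le s$, and composition with a smooth function is a smooth map on $Y^s$. The usual interpolation inequalities hold between spaces of even index.

We set $\rho=1+\ep\hat r$, $\Theta=\ep\hat\theta$ and
\[
(\hat r,u,\hat\theta)=U_*+U,\qquad U_*=\big(G-b\cdot(\theta_*-\langle\theta_*\rangle),\,v_*,\,\theta_*\big).
\]
For $U=(r,v,\theta)$ we write $w=(v,\theta)$ and $y=(r,\theta)$. The unknown $U$ satisfies the homogeneous boundary conditions and takes values in
\[
X=\{U\in L^2(\Omega);\ \langle r\rangle=0\}.
\]
These two requirements are understood for all unknowns below, and all forcing terms take values in $X$. We divide \eqref{1.2} by $\rho$ and multiply \eqref{1.3} by $\mathsf C^{-1}$. By \eqref{1.4} the system becomes
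\begin{equation}\label{2.1}
\dt U+\ep^{-1}\cA U+\cN(\ep,\mu,U)=0,
\end{equation}
where
\begin{align*}
\cN(\ep,\mu,U)&=\cD(U_*+U)+\cB(U_*+U)-(0,f,0)+\ep\mathcal R(\ep,U_*+U),\\
\cA U&=\big(\dv v,\ \nabla(r+b\cdot\theta),\ b\dv v\big),\qquad \cD U=(0,-Lv,-\mathsf K_0\Delta\theta),\\
\cB(U)&=\big(\dv(rv),\ v\cdot\nabla v+\nabla p_2(y)-r\nabla(r+b\cdot\theta),\ v\cdot\nabla\theta+\beta_1(y)\dv v\big).
\end{align*}
Here $p_2$ is a quadratic form and $\beta_1$ is linear. The first component of $\mathcal R(\ep,U)$ is zero. The second is a combination of $Lv$ and the $\nabla y_i$ with scalar coefficients smooth in $(\ep,y)$. The third is a smooth matrix function of $(\ep,y)$ applied to $\Delta\theta$, plus a smooth function of $(\ep,y,\nabla U)$. A prime on $\cN$ or $\cB$ denotes the derivative in $U$.

Let $V$ be the space of $w\in H^1$ such that, on $\partial\Omega$, $\theta=0$ and either $v=0$ (case (D)) or $v\cdot\nn=0$ (case (S)). The form
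\[
\mathfrak a(w)=\nu\|\nabla v\|^2+\nu'\|\dv v\|^2+(\mathsf K_0\nabla\theta,\nabla\theta)
\]
is equivalent to $\|w\|_1^2$ on $V$. We call $U$ \emph{regular} if $\dt U$, $\nabla U$ and $\nabla^2w$ are square integrable on bounded time intervals, and we put
\[
[U]_t^2=\int_{t-1}^t\big(\|r\|^2+\|w\|_1^2\big)\,d\tau .
\]

A \emph{perturbation of size $\delta$} is a time dependent linear operator of the form $\cS U=(\dv(r\tilde v+\tilde rv),\cS_1U)$, where $\tilde v\cdot\nn=0$ on $\partial\Omega$ and, at each time,
\[
\|(\tilde r,\tilde v)\|_{C^1}\le\delta,\qquad \|\cS_1U\|_{V'}\le\delta(\|r\|+\|w\|_1).
\]
Suppose that $U_1,U_2$ satisfy the boundary conditions, are bounded in $C^2(\overline\Omega)$, and satisfy $\|U_1-U_2\|_{C^2}\le\delta$. One integration by parts then shows that
\begin{equation}\label{2.2}
\cN'(\ep,\mu,U_1)-\cN'(0,\mu,U_2)\ \text{ is a perturbation of size } C(\ep+\delta).
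\end{equation}
In case (S) no boundary terms arise, because the coefficients of $Lv$ and $\nabla r$ in the momentum equation are scalar.

The space $X$ is the orthogonal sum of
\begin{align*}
X_0&=\{U;\ \dv v=0,\ v\cdot\nn|_{\partial\Omega}=0,\ r=-b\cdot(\theta-\langle\theta\rangle)\},\\
X_1&=\{(\phi,\nabla\psi,b\phi);\ \phi\in L^2,\ \psi\in H^1,\ \langle\phi\rangle=\langle\psi\rangle=0\}.
\end{align*}
The corresponding projections $\Pi$ and $\Pi^\perp$ are bounded in every $H^s$. The operator $\cA$ is skew-symmetric, has kernel $X_0$, and satisfies
\[
\cA(\phi,\nabla\psi,b\phi)=(\Delta\psi,c^2\nabla\phi,b\Delta\psi),\qquad c^2=1+|b|^2 .
\]

For $\langle\phi\rangle=0$, let $S\phi$ be the solution $v$ of $-\Delta v+\nabla q=0$, $\dv v=\phi$ with the homogeneous boundary conditions. Regularity for the Stokes system and duality give
\begin{equation}\label{2.3}
\|S\phi\|_{s+1}\le C\|\phi\|_s\quad(s\ge0),\qquad \|S\phi\|\le C\|\phi\|_{(H^1)'} .
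\end{equation}

We finally explain \eqref{1.4}. For a pure fluid with temperature $\vartheta=1+\Theta$ and internal energy $e$, one has $\mathsf C=\rho e_\vartheta$ and $\beta=\vartheta p_\vartheta$. For a mixture, let $\mathsf Y$ be the pair formed by $e$ and the concentration. Let $\mathsf s(1/\rho,\mathsf Y)$ be the entropy, with negative definite Hessian, and let $\Theta=-\partial_{\mathsf Y}\mathsf s+\mathrm{const}$. The fluxes of $\mathsf Y$ are $-\mathsf K\nabla\Theta$, where $\mathsf K$ is Onsager's symmetric matrix. Then $\mathsf C=\rho\mathsf Y_\Theta$ is symmetric and positive, and Maxwell's relation gives $\beta=(p,0)-\rho^2\mathsf Y_\rho=p_\Theta/\vartheta$. In both cases a choice of units and a linear change of $\Theta$ lead to \eqref{1.4}.

\section{The incompressible system}

Let $V_0=\{U\in X_0;\ w\in V\}$, with norm $\mathfrak a(w)^{1/2}$. Let $A$ be the self-adjoint operator in $X_0$ defined by $\mathfrak a$. It is positive and has compact resolvent. The equation $AU=F$ consists of a Stokes problem for $v$ and the Dirichlet problem $-\mathsf K_0\Delta\theta=F_\theta-bF_r$, so $A$ has the usual elliptic regularity. The limit of \eqref{2.1} is
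\begin{equation}\label{3.1}
\dt U+AU+B(\mu,U)=0,\qquad B(\mu,U)=\Pi\big(\cD U_*+\cB(U_*+U)-(0,f,0)\big).
\end{equation}
In terms of $u=v_*+v$ and $\hat\theta=\theta_*+\theta$ it reads
\begin{equation}\label{3.2}
\begin{split}
&\dv u=0,\qquad \dt u+u\cdot\nabla u-\nu\Delta u+\nabla q=f-(b\cdot\hat\theta)\nabla G,\\
&(I+b\otimes b)(\dt\hat\theta+u\cdot\nabla\hat\theta)-b\,u\cdot\nabla G-\mathsf K_0\Delta\hat\theta=b\,\tfrac{d}{dt}\langle b\cdot\hat\theta\rangle .
\end{split}
\end{equation}
This is the Oberbeck--Boussinesq system with the nonlocal term found in \cite{BFO}. For $m=0$ it is the Navier--Stokes system.

We denote by $(\mathrm P_\ep)$ the problem \eqref{2.1} if $\ep>0$, and \eqref{3.1} if $\ep=0$. Solutions of $(\mathrm P_\ep)$ are understood to be locally bounded in $H^4$.

We now introduce the feedback. For $\Lambda>0$, let $E$ be the span of the eigenfunctions of $A$ with eigenvalues at most $\Lambda$. We give $E$ the norm $|\cdot|$ of $V_0$, and denote by $P:X\to E$ the orthogonal projection. Let $h\in C_c^\infty((0,\frac12))$ satisfy $h\ge0$ and $\int h=1$, and put $h_2=h*h$. All convolutions are in time. We consider
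\begin{equation}\label{3.3}
\dt U+AU+B(\mu,U)+\Lambda h_2*PU=\Lambda h*\eta+\Pi F
\end{equation}
and its linearization
\begin{equation}\label{3.4}
\dt Z+AZ+B'(\mu,\bar U)Z+\Lambda h_2*PZ=g .
\end{equation}

\begin{lem}\label{lem3.1}
Given $R_1>0$, one can choose $\Lambda$ and $h$ so that the following assertions hold.

{\rm(i)} Let $\eta:\R\to E$ and $F$ satisfy $|\eta|\le R_1+1$ and $\|F\|\le1$. On $\R$, and on each half-line $(-\infty,T]$, equation \eqref{3.3} has a unique solution $U^0=U^0(\mu,\eta,F)$ with $\sup_t\|U^0\|_{V_0}\le R_1+2$. It is Lipschitz in $(\mu,\eta,F)$ for the supremum norms, and also for the supremum norms on $(-\infty,0]$ with weight $e^t$.

{\rm(ii)} Let $\sup_t\|\bar U\|_{V_0}\le R_1+2$ and $0\le\kappa\le1$. On the same intervals, \eqref{3.4} has a unique solution with $e^{\kappa t}Z$ bounded in $V_0$ whenever $e^{\kappa t}g$ is bounded in $X_0$, and $\sup e^{\kappa t}\|Z\|_{V_0}\le C\sup e^{\kappa t}\|g\|$.

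{\rm(iii)} For each $s$ there is $l'$ such that, if $|F|_{l'}\le1$, then $|U^0|_s\le C$ and the solution of \eqref{3.4} with $\bar U=U^0$ satisfies $|Z|_s\le C|g|_{l'}$.
\end{lem}

\pf{Proof}
Put $A_\Lambda=A+\Lambda P$ and $\mathcal Gg=\int_{-\infty}^te^{-(t-\tau)A_\Lambda}g(\tau)\,d\tau$. Then \eqref{3.3} reads
\[
U=\Lambda\mathcal G(h*\eta)+\mathcal G(\Pi F-B(\mu,U))+\Lambda\mathcal G(PU-h_2*PU).
\]
Since $A_\Lambda\ge\Lambda$, the first term is bounded by $R_1+1$ in $V_0$.

Since $V_0\subset L^6$ and $D(A^{1/4})\subset L^3$, the map $B:V_0\to D(A^{-1/4})$ is Lipschitz on bounded sets. Also $A_\Lambda\ge(A+\Lambda)/2$, so
\[
\int_0^\infty e^t\|A^{3/4}e^{-tA_\Lambda}\|\,dt\le C\Lambda^{-1/4}\qquad(\Lambda\ge4).
\]
For large $\Lambda$, the second term and its Lipschitz constant are therefore as small as we wish on the ball of radius $R_1+2$. We fix such a $\Lambda$.

The third term is the convolution of $U$ with $\Lambda(\Gamma-h_2*\Gamma)$, where $\Gamma(t)=1_{t>0}e^{-tA_\Lambda}P$. This kernel tends to $0$ in $L^1(e^tdt)$ as the support of $h$ approaches $0$. The contraction principle now gives (i) and (ii).

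Assertion (iii) is parabolic regularity. The convolution terms are smooth, with bounded derivatives. The integral equation bounds $U^0$ in $D(A^\alpha)$ for every $\alpha<3/4$, and hence $B(\mu,U^0)$ in $X_0$. Applying (ii) to difference quotients in $t$, we bound the time derivatives successively in $V_0$. Elliptic regularity for $A$ then bounds the space derivatives. The same argument applies to $Z$.
\qed

We next describe the doubly diffusive layer. Take the setting (S) with $n=m=2$, $\nu={\rm Pr}$, $f=0$, $G=\frac12-x_2$ and $\theta_*=(\frac12-x_2)\tau_*$, where $\tau_*\in\R^2$. Put $\mathsf C_p=I+b\otimes b$. Suppose that $\mathsf C_p^{-1}\mathsf K_0$ has the eigenvalues $1$ and $d$, with $\mathsf C_p$-orthonormal eigenvectors $e^1,e^2$, and that $b_i=b\cdot e^i\ne0$. Given $\mathcal R_1,\mathcal R_2>0$, we define $\tau_*$ and new unknowns $\vartheta,\psi$ by
\[
b_i\,e^i\cdot(\mathsf C_p\tau_*-b)=(-1)^{i-1}{\rm Pr}\,\mathcal R_i^2,\qquad
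\theta={\rm Pr}\Big(\frac{\mathcal R_1}{b_1}\vartheta e^1-\frac{\mathcal R_2}{b_2}\psi e^2\Big).
\]
Apart from the nonlocal term, \eqref{3.2} then becomes
\begin{equation}\label{3.5}
\begin{split}
&\dv v=0,\qquad\dt v+v\cdot\nabla v-{\rm Pr}\,\Delta v+\nabla q={\rm Pr}\,(0,\mathcal R_1\vartheta-\mathcal R_2\psi),\\
&\dt\vartheta+v\cdot\nabla\vartheta-\Delta\vartheta=\mathcal R_1v_2,\qquad
\dt\psi+v\cdot\nabla\psi-d\Delta\psi=\mathcal R_2v_2 .
\end{split}
\end{equation}
We use the result of \cite{BHMW} in the form recorded in \cite[Propositions 3.1 and 3.3]{HKNT2}.

\begin{prop}\label{prop3.2}{\rm(\cite{BHMW})}
Let ${\rm Pr}>1$ and $0<d<1$. For $\mathcal R_2$ in a certain nonempty interval there is a number $\mathcal R_{1,c}$ with the following properties. At $\mathcal R_1=\mathcal R_{1,c}$, a pair of simple nonzero eigenvalues of the linearization of \eqref{3.5} at $0$ crosses the imaginary axis with positive speed, and all other eigenvalues have negative real part. The bifurcating periodic solutions are locally unique up to time translation. Those of amplitude $\delta$ occur at $\mathcal R_1=\mathcal R_{1,c}+\tilde\eta_0\delta^2+O(\delta^3)$, where $\tilde\eta_0>0$.
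\end{prop}

\section{Bifurcation in the compressible system}

For $\gamma>0$ we introduce the Hilbert space
\[
\cZ=\{z:\R\to E;\ z(\sigma)=0\text{ for }\sigma\ge1,\ \|z\|_\cZ=\|e^{\gamma\sigma}z\|_{H^1(\R)}<\infty\}.
\]
The shifts $e^{t\partial_\sigma}z=z(\cdot+t)$, $t\ge0$, form a $C_0$ semigroup on $\cZ$ of norm $e^{-\gamma t}$. For an $E$-valued function $a$ we put
\[
(\cJ a)(t)=\int_{-\infty}^th(\cdot+t-\tau)\,a(\tau)\,d\tau\in\cZ .
\]
If $a$ is bounded, $\cJ a$ is the only solution of $\dt z=\partial_\sigma z+ha$ which is bounded in the past. The \emph{reduced equation} is
\begin{equation}\label{4.1}
\dt z=\partial_\sigma z+h\,P\cH(\ep,\mu,z),
\end{equation}
and its solutions are understood in the mild sense.

We also need a distance for initial data. Given $U_{\rm in}\in X\cap H^{3l}$, let $U^{(j)}$ be the value of $\dt^jU(0)$ computed from \eqref{2.1} and $U(0)=U_{\rm in}$. We call $U_{\rm in}$ \emph{compatible} if $U^{(0)},\dots,U^{(l)}$ satisfy the boundary conditions. For a solution $\bar U$ we put
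\begin{equation}\label{4.2}
\mathsf d=\sum_{j=0}^l\|U^{(j)}-\dt^j\bar U(0)\|_l .
\end{equation}
This measures the data as in Kreiss' principle of bounded derivatives \cite{Kr}. For fixed $\ep$, $\mathsf d$ is small as soon as $U_{\rm in}$ is close to $\bar U(0)$ in $H^{3l}$.

In this section the integers $k\ge2$ and $s\ge4$ are arbitrary. The admissible range of $\ep$ depends on them.

\begin{thm}\label{thm4.1}
Let $R>0$. There exist $E$ and $h$ as in section {\rm3}, positive numbers $R_1,\gamma,\ep_0,\mathsf d_0,C$, an integer $l$, and a map
\[
\cH\in C_b^k\big([0,\ep_0]\times M\times\cZ;\,H^s(\Omega)\big)
\]
such that the following assertions hold for $0\le\ep\le\ep_0$ and $\mu\in M$.

{\rm(i)} Let $U$ solve $(\mathrm P_\ep)$ on $(-\infty,T]$ with $\sup_t\|U(t)\|_4\le R$. Then $|PU|\le R_1-1$, the function $z=\cJ PU$ solves \eqref{4.1}, and $U(t)=\cH(\ep,\mu,z(t))$.

{\rm(ii)} Let $z$ solve \eqref{4.1} on $[t_0,t_1]$, and put $U=\cH(\ep,\mu,z)$. If $|PU|\le R_1$ on $[t_0,t_1]$, then $U$ solves $(\mathrm P_\ep)$ on $[t_0+2,t_1]$.

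{\rm(iii)} Let $\ep>0$, let $\bar U$ be as in {\rm(i)} with $T=0$, and let $U_{\rm in}$ be compatible with $\mathsf d\le\mathsf d_0$. Then there are functions $U$ and $z$ on $[0,\infty)$ such that $U(0)=U_{\rm in}$, $\dt z=\partial_\sigma z+hPU$ and
\[
\|z(0)-(\cJ P\bar U)(0)\|_\cZ\le C\mathsf d,\qquad
\|U(t)-\cH(\ep,\mu,z(t))\|_s\le C\mathsf d\,e^{-\gamma t}.
\]
The function $U$ solves $(\mathrm P_\ep)$ as long as $|PU|\le R_1$.
\end{thm}

In (i) nothing is assumed about time derivatives or about the size of the acoustic part. We do not claim that every solution eventually obeys a bound in $H^4$.

From now on $\mu_0$ is an interior point of $M$. Let $U_0$ be a stationary solution of $(\mathrm P_0)$ for $\mu=\mu_0$. Put $L_0=-A-B'(\mu_0,U_0)$, and let $X_c$ be the real spectral subspace for the eigenvalues of $L_0$ on the imaginary axis.

\begin{thm}\label{thm4.2}
There exist $\delta_*>0$, a ball $O\subset X_c$ about $0$, and $C^k$ maps $\Psi(\ep,\mu,\xi)\in H^s$ and $\mathsf g(\ep,\mu,\xi)\in X_c$, defined for $0\le\ep\le\delta_*$, $|\mu-\mu_0|\le\delta_*$ and $\xi\in O$, with the following properties.

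{\rm(i)} $\Psi(0,\mu_0,\xi)=U_0+\xi+O(|\xi|^2)$ and $\mathsf g(0,\mu_0,\xi)=L_0\xi+O(|\xi|^2)$.

{\rm(ii)} $\Psi(\ep,\mu,\cdot)$ is an embedding which maps solutions of $\dot\xi=\mathsf g(\ep,\mu,\xi)$ in $O$ to solutions of $(\mathrm P_\ep)$.

{\rm(iii)} Every solution of $(\mathrm P_\ep)$ on $\R$ with $\sup_t\|U(t)-U_0\|_4\le\delta_*$ is obtained in this way.
\end{thm}

Thus every local bifurcation which is robust under $C^k$ perturbations of a family of vector fields passes to the compressible system. Examples are the generic fold, Bautin and Bogdanov--Takens bifurcations. We spell out the Hopf case.

A stationary or periodic solution $\bar U$ of \eqref{2.1} is called \emph{stable} if there are positive constants $l,\mathsf d_1,\gamma_1,C$ such that every compatible datum with $\mathsf d\le\mathsf d_1$ generates a global solution with
\begin{equation}\label{4.3}
\|U(t)-\bar U(t+t_*)\|_s\le C\mathsf d\,e^{-\gamma_1t}\quad(t\ge0)\qquad\text{for some }|t_*|\le C\mathsf d .
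\end{equation}
It is called \emph{unstable} if there is a solution $U\not\equiv\bar U$ on $(-\infty,0]$ with $\|U(t)-\bar U(t)\|_s\to0$ as $t\to-\infty$.

\begin{thm}\label{thm4.3}
Let $\mu$ be real. Suppose that the only eigenvalues of $L_0$ on the imaginary axis are a simple nonzero pair, and that this pair crosses the axis with positive speed along the stationary branch of $(\mathrm P_0)$. Then there are $\ep_0,\delta_0>0$ such that the following assertions hold for $0\le\ep\le\ep_0$.

{\rm(i)} Problem $(\mathrm P_\ep)$ has stationary solutions $U_{\rm st}(\ep,\mu)$ near $U_0$. For $0<\delta\le\delta_0$ it has nonconstant solutions of period $T=T(\ep,\delta)$,
\[
U^\ep_\delta(t)=U_{\rm st}(\ep,\mu)+\delta\,\tilde U(\ep,\delta,t/T)\qquad\text{at}\qquad\mu=\mu_c(\ep)+\delta^2\tilde\mu(\ep,\delta).
\]
The functions $U_{\rm st},\tilde U$ (with values in $H^s$) and $\mu_c,\tilde\mu,T$ are $C^k$ up to $\ep=0$ and $\delta=0$.

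{\rm(ii)} Up to time translation, there are no other stationary or periodic solutions in a neighborhood of $(\mu_0,U_0)$ in $\R\times H^4$ which is independent of $\ep$.

{\rm(iii)} Let $\ep>0$, and suppose that the other eigenvalues of $L_0$ have negative real part. Then $U_{\rm st}$ is stable for $\mu<\mu_c(\ep)$ and unstable for $\mu>\mu_c(\ep)$. If $\tilde\mu(0,0)>0$, then $U_\delta^\ep$ is stable, with constants in \eqref{4.3} that depend on $\delta$ but not on $\ep$. If $\tilde\mu(0,0)<0$, it is unstable.
\end{thm}

\begin{cor}\label{cor4.4}
Consider the compressible doubly diffusive layer of section {\rm3}, with $\mu=\mathcal R_1$ and the other parameters as in Proposition {\rm\ref{prop3.2}}. For small $\ep$, the motionless state loses its stability at a value $\mathcal R_{1,c}+O(\ep)$ through a supercritical Hopf bifurcation. The periodic solutions are stable in the sense of \eqref{4.3}. They converge to those of Proposition {\rm\ref{prop3.2}} as described in Theorem {\rm\ref{thm4.3} (i)}.
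\end{cor}

We turn to solutions far from equilibrium. A bounded solution $\bar U$ of $(\mathrm P_0)$ on $\R$ is called \emph{hyperbolic with constant $N$} if there is a linear map $g\mapsto(Z,\omega)$, of norm at most $N$ from $L^\infty(\R;V_0)$ to $L^\infty(\R;V_0\times\R)$, such that
\begin{equation}\label{4.4}
\dt Z+AZ+B'(\mu_0,\bar U)Z-\omega\,\dt\bar U=g .
\end{equation}
All orbits of a compact uniformly hyperbolic set have this property with a common $N$. Indeed, $\omega$ removes the component of $g$ along the flow, and the stable and unstable components are integrated from $-\infty$ and $+\infty$ respectively.

\begin{thm}\label{thm4.5}
Let $\bar U$ solve $(\mathrm P_0)$ on $\R$ for $\mu=\mu_0$, with $\sup_t\|\bar U\|_4\le R$. Put $\varrho=\ep+|\mu-\mu_0|$.

{\rm(i)} Suppose that $\bar U$ is periodic and nonconstant, and that $1$ is an algebraically simple Floquet multiplier. For small $\varrho$, $\bar U$ continues to solutions $U$ of $(\mathrm P_\ep)$ of period $T$, and $(T,U(T\,\cdot))\in\R\times C(\R/\mathbb Z;H^s)$ is a $C^k$ function of $(\ep,\mu)$. If the other multipliers of $\bar U$ lie inside the unit circle, then $U$ is stable, with constants independent of $\ep>0$. If one of them lies outside, $U$ is unstable.

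{\rm(ii)} Suppose that $\bar U$ is hyperbolic with constant $N$. For $\varrho\le\varrho_0$ there are a solution $U$ of $(\mathrm P_\ep)$ on $\R$ and a change of time $t(\tau)$ such that
\[
\|t'-1\|_{L^\infty(\R)}+\sup_{\tau\in\R}\|U(t(\tau))-\bar U(\tau)\|_s\le C\varrho .
\]
The constants $\varrho_0$ and $C$ depend on $\bar U$ only through $R$ and $N$.
\end{thm}

\section{The linearized problem}

Given $R$, we fix $R_1$ so that $\|U\|_{V_0}\le R_1-2$ whenever $U\in V_0$ and $\|U\|_4\le R$. We then fix $\Lambda$ and $h$ by Lemma \ref{lem3.1}. The symbol $U^0$ stands for any of the solutions in that lemma with $|F|_{l'}\le1$. Here $l'$ is so large that these solutions are uniformly bounded in $C^2(\R\times\overline\Omega)$.

\subsection{Sound waves}

\begin{lem}\label{lem5.1}
There is $\kappa_*>0$ with the following property. Let $\ep_j\to0$. Let $\bar U_j$ be bounded in $L^\infty(-\infty,0;C^1)\cap W^{1,\infty}(-\infty,0;H^1)$, with $\dv\bar v_j=0$ and $\bar v_j\cdot\nn|_{\partial\Omega}=0$. Let $U_j$ be regular solutions on $(-\infty,0]$ of
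\[
\dt U_j+\ep_j^{-1}\cA U_j+\cD U_j+\cB'(\bar U_j)U_j=F_j .
\]
Assume that
\begin{itemize}
\item[\rm(a)] $\|U_j(t)\|+[U_j]_t+\|F_j\|_{L^2(t-1,t;(H^1)'\times V')}$ is bounded in $j$ and $t$;
\item[\rm(b)] $\Pi U_j(t)\to0$ weakly in $X$ for every $t$;
\item[\rm(c)] $\int_{-\infty}^0e^{\kappa_*t}(F_j,U_j)\,dt\to0$.
\end{itemize}
Then $\|U_j(0)\|+[U_j]_0\to0$.
\end{lem}

\pf{Proof}
We omit $j$ and write $\int_*$ for $\int_{-\infty}^0e^{\kappa_*t}\cdots dt$. By (a),
\begin{equation}\label{5.1}
\ep\dt r+\dv v=O(\ep),\qquad \ep\dt v+\nabla(r+b\cdot\theta)=O(\ep),
\end{equation}
where the errors are measured in $L^2(e^{\kappa_*t}dt)$ with values in $(H^1)'$ and $V'$. Let $\phi_i$ be the orthonormal nonconstant eigenfunctions of the Neumann Laplacian, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. For $N\ge\lambda_1$, let $J_N$ be the projection onto those with $\lambda_i\ge N$.

\emph{Step 1.} We test the second equation of \eqref{5.1} with $e^{\kappa_*t}SJ_Nr$, integrate by parts in $t$, and use the first equation. This gives
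\[
\int_*(r+b\cdot\theta,J_Nr)=\int_*(v,SJ_N\dv v)+O(\ep).
\]
By \eqref{2.3}, $\|SJ_N\dv v\|\le CN^{-1/2}\|v\|_1$. Also $\|J_N\theta\|\le N^{-1/2}\|\theta\|_1$. Hence
\begin{equation}\label{5.2}
\int_*\|J_Nr\|^2\le CN^{-1/2}\int_*\|w\|_1^2+O(\ep),
\end{equation}
with $C$ independent of $\kappa_*$, $N$ and the sequence. Taking $N=\lambda_1$, we get
\begin{equation}\label{5.3}
\int_*\|U\|^2\le C_*\int_*\mathfrak a(w)+O(\ep).
\end{equation}
We set $\kappa_*=1/C_*$.

For fixed $N$, the function $U-(J_Nr,0,0)$ is bounded in $L^2(e^{\kappa_*t}dt;H^1)$. By \eqref{5.2} and Rellich's theorem, the tails of the expansion of $U$ in any orthonormal basis of $X$ are therefore uniformly small in $L^2(e^{\kappa_*t}dt;X)$ as $j\to\infty$. Together with (b), this gives $\int_*\|\Pi U\|^2\to0$. Put $\alpha_i=(r,\phi_i)$ and $\tilde\alpha_i=-(v,S\phi_i)$. On $X_1$ these are the coefficients of $(\phi_i,0,b\phi_i)$ and $(0,\nabla\phi_i,0)$. Thus
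\begin{equation}\label{5.4}
\lim_{N\to\infty}\limsup_{j\to\infty}\int_*\Big\|U-\sum_{\lambda_i<N}(\alpha_i\phi_i,\ \tilde\alpha_i\nabla\phi_i,\ \alpha_ib\phi_i)\Big\|^2=0 .
\end{equation}

\emph{Step 2.} By \eqref{5.1}, we have $\ep\dt\alpha_i=\lambda_i\tilde\alpha_i+o(1)$ and $\ep\dt\tilde\alpha_i=-c^2\alpha_i+o(1)$ in $L^2(e^{\kappa_*t}dt)$. The bounded functions $\zeta_i=c\alpha_i+\sqrt{-\lambda_i}\,\tilde\alpha_i$ therefore satisfy
\[
\ep\dt\zeta_i=-c\sqrt{-\lambda_i}\,\zeta_i+o(1).
\]
Let $\varphi=\varphi_j(t)$ be bounded in $W^{1,\infty}$. Integration by parts gives $\int_*\varphi\zeta_i\zeta_l\to0$ for all $i,l$, and $\int_*\varphi\zeta_i\overline{\zeta_l}\to0$ if $\lambda_i\ne\lambda_l$. Consequently
\begin{equation}\label{5.5}
\begin{aligned}
&\int_*\varphi\,\tilde\alpha_i\tilde\alpha_l\to0,\qquad\int_*\varphi\,\alpha_i\tilde\alpha_l\to0&&\text{if }\lambda_i\ne\lambda_l,\\
&\int_*\varphi\,(\alpha_i\tilde\alpha_l+\alpha_l\tilde\alpha_i)\to0&&\text{if }\lambda_i=\lambda_l .
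\end{aligned}
\end{equation}

\emph{Step 3.} We claim that $\int_*(\cB'(\bar U)U,U)\to0$. Transport by $\bar v$ contributes nothing. After an integration by parts,
\[
(\cB'(\bar U)U,U)=\int_\Omega(v\cdot\nabla\bar v)\cdot v+\sum_a\int_\Omega y_a\,(g_a\dv v+v\cdot\nabla\tilde g_a),
\]
where $g_a$ and $\tilde g_a$ are fixed linear combinations of the components of $\bar y$. Using \eqref{5.4}, we truncate $v$ in the first integral, and $y$ in the second, at level $N$. The second integral is then a bounded functional of $v\in L^2$, and we truncate this $v$ at a level $N'\gg N$. Up to an arbitrarily small error, there remains a finite sum of terms $\int_*I_{il}\tilde\alpha_i\tilde\alpha_l$ and $\int_*K_{il}\alpha_i\tilde\alpha_l$, where
\[
I_{il}=\int_\Omega(\nabla\phi_i\cdot\nabla\bar v)\cdot\nabla\phi_l,\qquad
K_{il}=\int_\Omega\phi_i(g\Delta\phi_l+\nabla\phi_l\cdot\nabla\tilde g).
\]
Here $g,\tilde g$ are again linear in $\bar y$, so $I_{il}$ and $K_{il}$ are bounded in $W^{1,\infty}$.

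By \eqref{5.5}, only the pairs with $\lambda_i=\lambda_l<N$ matter. For these,
\begin{align*}
I_{il}+I_{li}&=-\int_\Omega\bar v\cdot\nabla(\nabla\phi_i\cdot\nabla\phi_l-\lambda_i\phi_i\phi_l)=0,\\
K_{il}-K_{li}&=\int_\Omega(\phi_i\nabla\phi_l-\phi_l\nabla\phi_i)\cdot\nabla\tilde g=0 .
\end{align*}
The second integral vanishes because the field in parentheses is solenoidal and tangent to $\partial\Omega$. The terms with $I_{il}$ thus cancel, and the sum of those with $K_{il}$ tends to zero by \eqref{5.5}. This proves the claim.

\emph{Step 4.} The energy identity, Step 3 and (c) give
\[
\frac12\|U(0)\|^2+\int_*\mathfrak a(w)=\frac{\kappa_*}2\int_*\|U\|^2+o(1).
\]
The lemma now follows from \eqref{5.3}.
\qed

\subsection{A uniform estimate}

\begin{prop}\label{prop5.2}
There are $\delta_1>0$, $\kappa\in(0,1]$ and $C$ with the following property. Let $0<\ep\le\delta_1$, let $\cS$ be a perturbation of size $\delta_1$, and put
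\[
\cL=\dt+\ep^{-1}\cA+\cN'(0,\mu,U^0)+\Lambda h_2*P+\cS .
\]
If $U$ is regular on $(-\infty,T]$ and $\sup_{t\le T}[U]_t<\infty$, then
\begin{equation}\label{5.6}
[U]_T\le C\sup_{t\le T}e^{-\kappa(T-t)}\|\cL U\|_{L^2((t-1,t)\times\Omega)} .
\end{equation}
\end{prop}

\pf{Proof}
Since $e^{\kappa t}\cL e^{-\kappa t}-\cL=-\kappa+\Lambda((e^{\kappa t}-1)h_2)*P$ is of order $\kappa$, it suffices to treat $\kappa=0$. Suppose that the assertion fails. After translating in time and normalizing, we obtain $\ep_j\to0$, perturbations $\cS_j$ of size tending to $0$, and functions $U_j$ with
\[
[U_j]_0=1,\qquad\sup_{t\le0}[U_j]_t\le2,\qquad\sup_{t\le0}\|\cL_jU_j\|_{L^2((t-1,t)\times\Omega)}\to0 .
\]
We have $|(\cS U,U)|\le C\delta(\|r\|^2+\|w\|_1^2)$ for a perturbation of size $\delta$, and a similar bound for $\cB'$. The energy identity therefore shows that $\|U_j(t)\|$ is bounded.

Along a subsequence, $\mu_j$ converges, $U_j^0$ converges locally in $C^1$, and $U_j$ converges weakly to some $Z$. Multiplying the equation by $\ep_j$, we find $\cA Z=0$, so $Z$ takes values in $V_0$. If we test the equation with an eigenfunction $e$ of $A$, the singular term drops out. Hence $(U_j,e)\to(Z,e)$ locally uniformly, and $Z$ is a weak solution of \eqref{3.4} with $g=0$. By parabolic regularity $Z$ is bounded in $V_0$. Lemma \ref{lem3.1} (ii) gives $Z=0$.

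Thus $\Pi U_j(t)\to0$ weakly and $PU_j(t)\to0$ for every $t$. Lemma \ref{lem5.1} applies with $\bar U_j=U_*+U_j^0$ and $F_j=\cL_jU_j-\cS_jU_j-\Lambda h_2*PU_j$. It gives $[U_j]_0\to0$, a contradiction.
\qed

\subsection{Solvability in higher norms}

For odd $s$ we put $\tn{U}_s=|r|_s+|w|_{s+1}$ and $\tn{F}^*_s=|F_r|_s+|F_w|_{s-1}$.

\begin{prop}\label{prop5.3}
Let $s\ge9$ be odd, and let $|U^0|_{s+1}\le C_0$. Let $\bar U$ and $\tilde v$ satisfy the boundary conditions and $|\bar U-U^0|_{s+1}+|\tilde v|_{s+1}\le C_0\ep$. Put
\[
\cL U=\dt U+\ep^{-1}\cA U+\cN'(\ep,\mu,\bar U)U+(\dv(r\tilde v),0,0)+\Lambda h_2*PU .
\]
If $\ep>0$ is small, depending on $s$ and $C_0$, and $\tn F^*_s<\infty$, then $\cL U=F$ has a unique solution on $\R$ with $\tn U_s<\infty$. It satisfies
\[
\tn U_s\le C\ep^{-N_s}\tn F_s^*,
\]
where the integer $N_s$ depends only on $s$.
\end{prop}

\pf{Proof}
Put $D=\dt+\bar u\cdot\nabla$, where $\bar u=v_*+\bar v+\tilde v$. This field is Lipschitz and tangent to $\partial\Omega$. Integration along its flow shows that
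\begin{equation}\label{5.7}
\iint\varphi\,D\varphi=-\frac12\iint\varphi^2\dv\bar u\qquad\text{if }\varphi,\,D\varphi\in L^2(\R\times\Omega).
\end{equation}
For $\lambda\ge0$ we consider $\cL_\lambda=e^{-\lambda t}\cL e^{\lambda t}$ on the Banach space with norm $\tn U_s+|Dr|_s$. We first derive an a priori estimate for $\cL_\lambda U=F$.

\emph{Step 1: lower order terms.} By \eqref{2.2}, Proposition \ref{prop5.2} applies to $e^{\lambda t}U$. It gives $|U|_0\le C_\lambda|F|_0$. Put $\mathfrak n=\ep^{-1}|r|_s+|w|_{s+1}$. We call a quantity \emph{negligible} if, for some $N$ and every $\iota>0$, it is at most
\[
(\iota+C_\iota\ep)\,\mathfrak n+C_{\iota,\lambda}\,\ep^{-N}\tn F_s^*,
\]
with $C_\iota$ independent of $\lambda$. We shall show that $\mathfrak n$ itself is negligible.

By interpolation, $C_\lambda\ep^{-j}(|w|_s+|r|_{s-1,x})$ is negligible for each fixed $j$. The first equation gives
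\begin{equation}\label{5.8}
|\dt r|_j\le C_\lambda\big(|r|_{j+1}+\ep^{-1}|w|_{j+1}+\tn F_s^*\big),\qquad j\le s-1 .
\end{equation}
We combine this with $|r|_j\le|r|_{j,x}+|\dt r|_{j-2}$ and use induction on $j$. It follows that $C_\lambda\ep^{-1}|r|_{s-1}$ and $\ep^{-1}(|r|_s-|r|_{s,x})$ are negligible.

Let $\zeta(t)$ be any translate of a fixed cut-off function equal to $1$ on $[-1,0]$. In Steps 1--3 we write $(q,v,\theta)$ for $\zeta\,(r/\ep,v,\theta)$. Then
\begin{equation}\label{5.9}
\ep^2(D+\lambda)q+\dv v=g_1,\qquad\dt v-Lv+\nabla q=g_2,\qquad\dt\theta-\mathsf K_0\Delta\theta=g_3 .
\end{equation}
The structure of $\cN$ shows that
\[
|g_1|_s+|g_2|_{s-1}+|g_3|_{s-1}\le C\ep\mathfrak n+C_\lambda\big(\ep^{-1}|w|_s+\tn F_s^*\big),
\]
which is negligible. By the estimate for the heat equation, so is $|\theta|_{s+1}$.

\emph{Step 2: the highest time derivative.} Put $(\check q,\check v)=\dt^{(s-1)/2}(q,v)$. We differentiate the second equation of \eqref{5.9} and test it with $\dt\check v$. The viscous term integrates to zero, and $\iint\nabla\check q\cdot\dt\check v=\iint\dt\check q\,\dv\check v$, as one sees by mollifying in $t$. Using \eqref{5.8}, we obtain
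\[
|\dt\check v|_0^2\le C|g_2|_{s-1}^2+C_\lambda\ep^{-2}\big(\mathfrak n+\tn F_s^*\big)|w|_s .
\]
Hence $|\dt^{(s+1)/2}v|_0$ is negligible.

\emph{Step 3: space derivatives.} We regard $g_4=g_2-\dt v$ as a given force, and put
\[
\mathfrak m=|g_1|_{s,x}+|g_4|_{s-1,x}+|v|_{s,x}+|q|_{s-1,x}+\ep^2|q|_s .
\]
Let $\nu_0=\nu+\nu'$. Taking the divergence of $-Lv+\nabla q=g_4$, we get
\[
\nu_0\ep^2\Delta(D+\lambda)q+\Delta q=\dv g_4+\nu_0\Delta g_1 .
\]
We apply $\partial_x^\alpha$, $|\alpha|\le s-2$, test with $\partial_x^\alpha\Delta q$, and use \eqref{5.7}. The commutators with $\bar u\cdot\nabla$ are bounded by $C|q|_s$, and the term with $\lambda$ has a good sign. Thus $|\Delta q|_{s-2,x}\le C\mathfrak m$.

Next let $\mathsf T$ be a product of $s$ smooth vector fields tangent to $\partial\Omega$; in case (S) we use only horizontal derivatives. Then $\mathsf Tv$ satisfies the same Dirichlet conditions as $v$, and
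\[
\ep^2(D+\lambda)\mathsf Tq+\dv\mathsf Tv=O(\mathfrak m)\ \text{ in }L^2_tL^2,\qquad
-L\mathsf Tv+\nabla\mathsf Tq=O(\mathfrak m)\ \text{ in }L^2_tV',
\]
the second equation being understood weakly. Ne\v cas' inequality gives $|\mathsf Tq|_0\le C(|\nabla\mathsf Tv|_0+\mathfrak m)$. We test the two equations with $\mathsf Tq$ and $\mathsf Tv$ and add them. By \eqref{5.7},
\[
|\nabla\mathsf Tv|_0^2\le C\mathfrak m\,(|\nabla\mathsf Tv|_0+|\mathsf Tq|_0+\mathfrak m).
\]
Therefore $|\mathsf Tq|_0\le C\mathfrak m$.

For a suitable finite family of such $\mathsf T$,
\[
\|q\|_s\le C\Big(\|\Delta q\|_{s-2}+\sum_{\mathsf T}\|\mathsf Tq\|+\|q\|_{s-1}\Big).
\]
In the interior this is elliptic regularity. In boundary coordinates, $\Delta q$ expresses the highest normal derivative through the other derivatives, and the mixed ones are interpolated between the purely normal and the purely tangential ones. Together with regularity for $L$, we obtain $|q|_{s,x}+|v|_{s+1,x}\le C\mathfrak m$.

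All terms of $\mathfrak m$ are negligible, except possibly
\[
|\dt v|_{s-1,x}\le\iota|v|_{s+1,x}+C_\iota|\dt^{(s+1)/2}v|_0 .
\]
By Step 2 this term is negligible too. Taking the supremum over $\zeta$, we conclude that $\mathfrak n$ is negligible. For small $\ep$, independently of $\lambda$, it follows that $\tn U_s\le C_\lambda\ep^{-N_s}\tn F_s^*$, where $C_\lambda$ is locally bounded in $\lambda$. The first equation then bounds $|Dr|_s$.

\emph{Step 4: existence.} By the method of continuity, it suffices to solve $\cL_\lambda U=F$ for one large $\lambda$, with $\ep$ fixed. Put $|g|_{j;\lambda}=\sum_{i\le j}\lambda^{(j-i)/2}|g|_i$. For large $\lambda$, the transport equation $\dt r+\dv(r\bar u)+\lambda r=g$ and the parabolic system $(\dt+\cD+\lambda)w=\tilde g$ are uniquely solvable, with the standard estimates
\[
|r|_{s;\lambda}\le C\lambda^{-1}|g|_{s;\lambda},\qquad|w|_{s+1;\lambda}\le C|\tilde g|_{s-1;\lambda}.
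\]
The first equation preserves the condition $\langle r\rangle=0$. We move all other terms of $\cL_\lambda$ to the right-hand side. For the norm $\lambda^{1/2}|r|_{s;\lambda}+|w|_{s+1;\lambda}$, the resulting affine map has Lipschitz constant at most $C(\ep+\ep^{-1}\lambda^{-1/2})$. It is a contraction if $\lambda$ is large. This completes the proof.
\qed

\section{Proof of Theorem \ref{thm4.1}}

\subsection{The system with feedback}

We consider, for $t\in\R$,
\begin{equation}\label{6.1}
\dt U+\ep^{-1}\cA U+\cN(\ep,\mu,U)+\Lambda h_2*PU=\Lambda h*\eta+F .
\end{equation}
The parameter $\pp=(\ep,\mu,\eta,F)$ ranges over the convex set
\[
\mathcal P=[0,\ep_0]\times M\times\{\|\eta\|_{L^\infty(\R;E)}\le R_1+1\}\times\{|F|_{l'}\le1\}.
\]
For $\ep=0$, \eqref{6.1} means \eqref{3.3}.

\begin{prop}\label{prop6.1}
For all $k$ and $s$ there are $l'$, $\ep_0$, $\delta_2$ and a map $\cW\in C_b^k(\mathcal P;Y^s)$ such that $\cW(\pp)$ solves \eqref{6.1} and $\cW(0,\mu,\eta,F)=U^0(\mu,\eta,F)$. The map commutes with time translations and has the following properties.

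{\rm(i)} Let $\ep>0$. If $U$ is a regular solution of \eqref{6.1} on $(-\infty,T]$ and $\sup_t\|U-U^0\|_{C^2}\le\delta_2$, then $U=\cW(\pp)$ on that interval.

{\rm(ii)} If $\pp$ and $\pp'$ have the same $(\ep,\mu)$, and their components $(\eta,F)$ agree on $(-T,0)$, where $0\le T\le\infty$, then
\[
\|\cW(\pp)(0)-\cW(\pp')(0)\|_s\le Ce^{-\kappa T/2}|\pp-\pp'| .
\]
\end{prop}

\pf{Proof}
Each step below holds for any given number of derivatives, provided $l'$ is large and $\ep_0$ is small. Only finitely many such choices are made for given $k$ and $s$.

We write \eqref{6.1} as $\cE(\pp,U)=0$, where
\[
\cE(\pp,U)=\cA U+(\Pi+\ep\Pi^\perp)\big(\dt U+\cN(\ep,\mu,U)+\Lambda h_2*PU-\Lambda h*\eta-F\big).
\]
This map is smooth from $\mathcal P\times Y^{s+2}$ to $Y^s$ near the solutions considered, including at $\ep=0$, where $\cE=0$ is equivalent to \eqref{3.3}.

\emph{Step 1: approximate solutions.} Let $\mathcal M_0$ be the derivative of $\cE$ in $U$ at $\ep=0$, $U=U^0$. To solve $\mathcal M_0Z=g$, write $\Pi^\perp g=(\phi,\nabla\psi,b\phi)$. The function $Z_1=(\psi,S\phi,0)$ satisfies $\cA Z_1=\Pi^\perp g$, and the remaining equation for $Z-Z_1$ has the form \eqref{3.4}. By Lemma \ref{lem3.1}, the solution exists, is unique, and satisfies
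\begin{equation}\label{6.2}
|\mathcal M_0^{-1}g|_s\le C|g|_{s'}\qquad\text{for some }s'=s'(s).
\end{equation}

Let $s\ge11$ be odd and $N=\max(N_s,N_{s-2})$. We insert $U^a=U^0+\sum_{j=1}^{2N+2}\ep^jU_j$ into $\cE$ and expand in $\ep$. The coefficient of $\ep^j$ is $\mathcal M_0U_j$ plus an expression in the preceding terms. By \eqref{6.2} we can make these coefficients vanish successively. Then $U^a$ solves \eqref{6.1} up to a residual $F^a$ with $\tn{F^a}^*_s\le C\ep^{2N+2}$.

\emph{Step 2: exact solutions.} For $Z=(r,v,\theta)$ write
\[
\cN(U^a+Z)=\cN(U^a)+\cN'(U^a)Z+(\dv(rv),\mathcal Q(Z)).
\]
Then $\mathcal Q(0)=0$ and, for $j=s-2,s$ and bounded $Z_1,Z_2$,
\[
|\mathcal Q(Z_1)-\mathcal Q(Z_2)|_{j-1}\le C(\tn{Z_1}_j+\tn{Z_2}_j)\tn{Z_1-Z_2}_j .
\]
Given $Z$ with $\tn Z_s\le\ep^{N+1}$, let $\cL_Z$ be the operator of Proposition \ref{prop5.3} with $\bar U=U^a$ and $\tilde v=v$. Define $Z^+$ by $\cL_ZZ^+=-F^a-(0,\mathcal Q(Z))$. Then $\tn{Z^+}_s\le C\ep^{N+2}$. Moreover,
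\[
\cL_{Z_1}(Z_1^+-Z_2^+)=-\big(\dv(r_2^+(v_1-v_2)),\ \mathcal Q(Z_1)-\mathcal Q(Z_2)\big),
\]
so that $\tn{Z_1^+-Z_2^+}_{s-2}\le C\ep\tn{Z_1-Z_2}_{s-2}$. The ball is complete for the weaker norm. Hence there is a fixed point $Z$, and $\cW=U^a+Z$ solves \eqref{6.1} with
\begin{equation}\label{6.3}
|\cW(\pp)-U^0(\mu,\eta,F)|_s\le C\ep .
\end{equation}

By \eqref{2.2}, the difference of two solutions as in (i) satisfies a homogeneous equation covered by Proposition \ref{prop5.2}. This proves (i). It also shows that $\cW$ does not depend on $s$ and commutes with translations.

\emph{Step 3: a uniform inverse.} Let $\mathcal M=\mathcal M(\pp)$ be the derivative of $\cE$ in $U$ at $(\pp,\cW(\pp))$. By \eqref{6.3}, $\mathcal M=\mathcal M_0+\ep\mathcal K$ with $\mathcal K:Y^{j+2}\to Y^j$ uniformly bounded. Proposition \ref{prop5.3} gives $|\mathcal M^{-1}g|_s\le C\ep^{-N-1}|g|_s$. In the identity
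\[
\mathcal M^{-1}=\sum_{j=0}^N\mathcal M_0^{-1}(-\ep\mathcal K\mathcal M_0^{-1})^j+\mathcal M^{-1}(-\ep\mathcal K\mathcal M_0^{-1})^{N+1},
\]
the negative power of $\ep$ cancels. Hence, with a new $s'=s'(s)$,
\begin{equation}\label{6.4}
|\mathcal M(\pp)^{-1}g|_s\le C|g|_{s'}\qquad\text{uniformly on }\mathcal P .
\end{equation}

\emph{Step 4: smoothness.} We may now take $s$ and $s'$ even. Put $Z=\cW(\pp')-\cW(\pp)$. Taylor's formula and \eqref{6.4} give
\begin{equation}\label{6.5}
|Z+\mathcal M(\pp)^{-1}\partial_\pp\cE\,(\pp'-\pp)|_s\le C\big(|\pp'-\pp|^2+|Z|_{s'+2}^2\big).
\end{equation}
Since $Z$ is bounded in a space of much higher index, interpolation gives $|Z|^2_{s'+2}\le C|Z|_s^{3/2}$. By Lemma \ref{lem3.1} and interpolation, $U^0$ is uniformly continuous with values in $Y^s$. By \eqref{6.3}, $|Z|_s$ is therefore small when $\ep_0$ and $|\pp'-\pp|$ are small. The last term of \eqref{6.5} can then be absorbed, and $\cW$ is Lipschitz with values in $Y^s$.

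Using this with $s'+2$ in place of $s$, we see from \eqref{6.5} that $\cW$ is differentiable, with $D\cW=-\mathcal M^{-1}\partial_\pp\cE$. Suppose that $\cW$ is $C_b^j$ with values in $Y^s$, for any given $s$. The identity
\[
\mathcal M(\pp')^{-1}-\mathcal M(\pp)^{-1}=\mathcal M(\pp')^{-1}\big(\mathcal M(\pp)-\mathcal M(\pp')\big)\mathcal M(\pp)^{-1}
\]
and \eqref{6.4} show that $\mathcal M^{-1}$ is $C_b^j$ as an operator from some $Y^{s''}$ to $Y^s$. Hence $\cW$ is $C_b^{j+1}$, and induction gives $\cW\in C^k_b$.

\emph{Step 5: proof of} (ii). Let $\ep>0$, and let $Z$ be the derivative of $\cW$ along the segment from $\pp$ to $\pp'$. It solves the linearization of \eqref{6.1} with a force which vanishes on $(-T+1,0)$. By \eqref{5.6}, $[Z]_0\le Ce^{-\kappa T}|\pp-\pp'|$. We interpolate this with $|Z|_{2s+4}\le C|\pp-\pp'|$ on $(-1,0)\times\Omega$, and integrate along the segment. This gives (ii). The case $\ep=0$ follows by continuity.
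\qed

\subsection{Construction of $\cH$ and proof of Theorem \ref{thm4.1} (ii)}

Choose $\chi\in C_c^\infty(E;E)$ with $\chi(a)=a$ for $|a|\le R_1$, and $|\chi|<R_1+1$. We apply Proposition \ref{prop6.1} with $2k$ and $s+2$, and put
\[
\gamma=\frac{\kappa}{8k},\qquad\cH(\ep,\mu,z)=\cW(\ep,\mu,\chi\circ z,0)(0).
\]
By Proposition \ref{prop6.1} (ii), $\cH$ depends only on the values of $z$ for $\sigma<0$.

To prove that $\cH$ is smooth, consider for $j\ge1$ the maps
\[
W_j(\ep,\mu,\eta)=\cW(\ep,\mu,1_{(-j,0)}\eta,0)(0)-\cW(\ep,\mu,1_{(-j+1,0)}\eta,0)(0).
\]
They are bounded in $C_b^{2k}$, and $\sup\|W_j\|_s\le Ce^{-\kappa j/2}$. On a bounded convex set with interior points in a Banach space, Taylor's formula gives $\|W\|_{C^k}\le C\|W\|_{C^0}^{1/2}\|W\|_{C^{2k}}^{1/2}$. Hence $\|W_j\|_{C^k}\le Ce^{-\kappa j/4}$.

The map $z\mapsto1_{(-j,0)}\chi\circ z$ is smooth from $\cZ$ to $L^\infty$, and its derivatives up to order $k$ are bounded by $Ce^{k\gamma j}=Ce^{\kappa j/8}$. Therefore the series
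\[
\cH(\ep,\mu,z)=\cW(\ep,\mu,0,0)(0)+\sum_{j\ge1}W_j(\ep,\mu,1_{(-j,0)}\chi\circ z)
\]
converges in $C_b^k$. In particular, \eqref{4.1} generates a global semiflow $\Phi^t$, which is $C^k$ in $(\ep,\mu,z)$ for each $t$.

We now prove (ii), with $t_0=0$. Continue $z$ to all $t\ge0$, and put $a=P\cH(\ep,\mu,z)$ and
\[
\zeta(\tau)=z(0)(\tau)+\int_0^\infty h(\tau-\tau')a(\tau')\,d\tau' .
\]
Duhamel's formula gives $z(t)(\sigma)=\zeta(t+\sigma)$ for $\sigma\le0\le t$. Thus $U=\cW(\ep,\mu,\eta,0)$ for $t\ge0$, where $\eta=\chi\circ\zeta$. On $[1,t_1]$ we have $\zeta=h*PU$ and $|\zeta|\le R_1$, so $\eta=h*PU$ there. Hence $h*\eta=h_2*PU$ on $[2,t_1]$, and the feedback terms in \eqref{6.1} cancel.
\qed

\subsection{Proof of Theorem \ref{thm4.1} (i)}

We first show that solutions which are bounded in the past carry no sound waves in the limit.

\begin{lem}\label{lem6.2}
Let $\ep_j\to0$, $\ep_j>0$, and $\mu_j\to\mu$. Let $U_j$ solve \eqref{2.1} on $(-\infty,0]$ with $\|U_j(t)\|_4\le R$. Then a subsequence converges in $C^2(\overline\Omega)$, for every $t\le0$, to a solution of \eqref{3.1}.
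\end{lem}

\pf{Proof}
The function $\dt\Pi U_j=-\Pi\cN$ is bounded in $H^2$. Along a subsequence, $\Pi U_j\to\bar U$ in $H^3$, locally uniformly in $t$, where $\bar U\in L^\infty H^4\cap W^{1,\infty}H^2$. Every weak limit of $U_j$ is annihilated by $\cA$. Hence $Z_j=U_j-\bar U$ tends to $0$ weakly-$*$ in $L^\infty H^4$, and $\bar U$ satisfies the boundary conditions.

The function $Z_j$ solves the equation of Lemma \ref{lem5.1}, with background $U_*+\bar U$ and force
\[
F_j=-\dt\bar U-\cN(0,\mu,\bar U)-\cB(Z_j)+o(1)\qquad\text{in }L^\infty L^2 .
\]
Conditions (a) and (b) hold. By weak convergence, (c) reduces to $\int_*(\cB(Z_j),Z_j)\to0$. Here $Z_j$ may be replaced by $\Pi^\perp U_j=(\phi,\nabla\psi,b\phi)$. The cubic form is then a linear combination of
\[
I_1=\int_\Omega\phi^2\Delta\psi\qquad\text{and}\qquad I_2=\int_\Omega|\nabla\psi|^2\Delta\psi .
\]
Applying $\Pi^\perp$ to \eqref{2.1}, we get $\ep\dt\phi=-\Delta\psi+O(\ep)$ and $\ep\dt\nabla\psi=-c^2\nabla\phi+O(\ep)$ in $L^\infty L^2$. Therefore
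\[
\ep\frac d{dt}\int_\Omega\phi^3=-3I_1+O(\ep),\qquad
\ep\frac d{dt}\int_\Omega\phi|\nabla\psi|^2=c^2I_1-I_2+O(\ep).
\]
It follows that $\int_*I_1$ and $\int_*I_2$ are $O(\ep)$, which proves (c).

Lemma \ref{lem5.1}, applied with each $t\le0$ as the final time, gives $U_j(t)\to\bar U(t)$ in $L^2$. The convergence holds in $C^2$ because the embedding $H^4\subset C^2$ is compact. We can now pass to the limit in $\dt\Pi U_j+\Pi\cN=0$.
\qed

Let $U$ be as in Theorem \ref{thm4.1} (i), and put $\eta=\chi(h*PU)$, extended by zero for $t>T$. If $\ep=0$, then $\|U\|_{V_0}\le R_1-2$. Hence $\eta=h*PU$, the function $U$ solves \eqref{3.3} with $F=0$, and $U=U^0(\mu,\eta,0)$ by Lemma \ref{lem3.1}.

We claim that, for small $\ep>0$,
\begin{equation}\label{6.6}
|PU(t)|\le R_1-1,\qquad\|U(t)-U^0(\mu,\eta,0)(t)\|_{C^2}\le\delta_2\qquad(t\le T).
\end{equation}
Otherwise there is a sequence as in Lemma \ref{lem6.2} which violates \eqref{6.6} at $t=0$. Let $\bar U$ be its limit. The signals $\eta_j$ converge, boundedly and locally uniformly, to $h*P\bar U$. By Lemma \ref{lem3.1} and the case $\ep=0$, we have $U^0(\mu_j,\eta_j,0)(0)\to\bar U(0)$ in $V_0$, and hence in $C^2$. Also $U_j(0)\to\bar U(0)$ in $C^2$, and $|P\bar U(0)|\le R_1-2$. This is a contradiction.

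By \eqref{6.6}, $\eta=h*PU$, and $U$ solves \eqref{6.1} with $F=0$. Proposition \ref{prop6.1} (i) gives $U=\cW(\ep,\mu,\eta,0)$. The function $z=\cJ PU$ satisfies $z(t)(\sigma)=\eta(t+\sigma)$ for $\sigma\le0$. Hence $U=\cH(\ep,\mu,z)$, and $z$ solves \eqref{4.1}.
\qed

\subsection{Proof of Theorem \ref{thm4.1} (iii)}

We represent the initial perturbation by a force acting in the past. Put $l=l'+2$. By (i) and Proposition \ref{prop6.1}, all derivatives of $\bar U$ used below are bounded uniformly in $\ep$, after $\ep_0$ is decreased. Let $Z_j=U^{(j)}-\dt^j\bar U(0)$. Let $\zeta\in C_c^\infty((-1,1))$ equal $1$ near $0$, and put
\[
\tilde U(t)=\bar U(t)+\zeta(t)\sum_{j<l}\frac{t^j}{j!}Z_j\qquad(t\le0).
\]
Let $F$ be the left-hand side of \eqref{2.1} evaluated at $\tilde U$ for $t<0$, and let $F=0$ for $t>0$.

The recursion defining $U^{(j)}$ expresses $\ep^{-1}\cA Z_j$ through $Z_{j+1}$ and the difference of the $j$-th time derivatives of $\cN$. Hence $\|\ep^{-1}\cA Z_j\|_{l-2}\le C\mathsf d$ for $j<l$. The same recursion gives $\dt^jF(-0)=0$ for $j\le l-2$. Thus $|F|_{l'}\le C\mathsf d$, with $C$ independent of $\ep$.

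Put $a=P\tilde U$ for $t\le0$. For $t>0$ define $a$ by
\[
a(t)=PU(t),\qquad U=\cW(\ep,\mu,\chi(h*a),F).
\]
Since $h$ vanishes near $0$ and $\cW$ depends only on the past, this determines $a$ successively on intervals of fixed length.

For $t\le0$ we have $|a|\le R_1$, so $\tilde U$ solves \eqref{6.1} with these data. By (i) and the Lipschitz continuity of $\cW$, its $C^2$ distance from the corresponding $U^0$ is at most $C(\mathsf d+\ep)$. Proposition \ref{prop6.1} (i) gives $U=\tilde U$ for $t\le0$. In particular, $U(0)=U_{\rm in}$.

For $t>0$ the force vanishes, and the feedback terms cancel as long as $|PU|\le R_1$. Finally, put $z=\cJ a$. The estimate for $z(0)$ is immediate. The other estimate follows from Proposition \ref{prop6.1} (ii), because $\cH(\ep,\mu,z(t))=\cW(\ep,\mu,\chi(h*a),0)(t)$. This completes the proof of Theorem \ref{thm4.1}.
\qed

\section{Bifurcation and stability}

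Throughout this section we apply Theorem \ref{thm4.1} with $R$ larger by one than the bound for the incompressible solution under study. We also increase $k$ when necessary.

\subsection{Multipliers of the reduced equation}

Let $\bar z$ be a $T$-periodic, possibly constant, solution of \eqref{4.1}. Duhamel's formula gives
\begin{equation}\label{7.1}
D\Phi^T(\bar z(0))=e^{T\partial_\sigma}+K,\qquad K=\int_0^Th(\cdot+T-t)\,PD\cH(\bar z(t))D\Phi^t(\bar z(0))\,dt .
\end{equation}
The operator $K$ is compact, and it is norm continuous in $(\ep,\mu,T,\bar z(0))$. The spectrum in $|\lambda|>e^{-\gamma T}$ therefore consists of isolated eigenvalues of finite multiplicity. We call them the \emph{multipliers} of $\bar z$.

\begin{lem}\label{lem7.1}
The multipliers, counted with multiplicity, depend continuously on $(\ep,\mu,T,\bar z(0))$.
\end{lem}

\pf{Proof}
The operator $\mathsf R=(\lambda-e^{T\partial_\sigma})^{-1}$ is holomorphic in $|\lambda|>e^{-\gamma T}$. Both $\mathsf R$ and its adjoint are strongly continuous in $T$. Since $K$ is compact, $\mathsf RK$ and $\mathsf RK\mathsf R$ are norm continuous. The resolvent of \eqref{7.1} is $\mathsf R+(I-\mathsf RK)^{-1}\mathsf RK\mathsf R$. Hence compact parts of the resolvent set persist, and the Riesz projections are norm continuous.
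\qed

Next let $\bar U$ be a bounded solution of $(\mathrm P_0)$ on $\R$, and put $\bar z=\cJ P\bar U$. We consider functions which are $O(e^{\gamma'|t|})$ as $t\to-\infty$, where $0\le\gamma'<\gamma$. For such an $E$-valued function $a$, let $\cT a$ be the solution of \eqref{3.4} with $g=\Lambda h_2*a$.

\begin{lem}\label{lem7.2}
For $\ep=0$ we have
\begin{equation}\label{7.2}
D\cH(\bar z(t))\,(\cJ a)(t)=(\cT a)(t).
\end{equation}
If $\bar U$ is $T$-periodic, the multipliers of $\bar z$ are the Floquet multipliers of $\bar U$ in $|\lambda|>e^{-\gamma T}$. Moreover, $D\cH(\bar z(0))$ is an isomorphism between the corresponding generalized eigenspaces.
\end{lem}

\pf{Proof}
For bounded $a$, \eqref{7.2} is the chain rule, since $\chi$ is the identity near the values of $h*P\bar U$. The general case follows by truncating $a$ and using Lemma \ref{lem3.1} (ii) with $\kappa=\gamma$.

With the stated growth, the solutions of the linearization of \eqref{4.1} are thus the functions $\cJ a$ with $a=P\cT a$. In that case $Z=\cT a$ solves the linearization of \eqref{3.1}. Conversely, a solution $Z$ of the latter satisfies $Z=\cT PZ$, by Lemma \ref{lem3.1} (ii). The two solution spaces on $(-\infty,0]$ are therefore isomorphic, and the isomorphism commutes with translation by $T$. If no multiplier has modulus $e^{-\gamma'T}$, evaluation at $t=0$ identifies each space with the spectral subspace for $|\lambda|>e^{-\gamma'T}$.
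\qed

\begin{lem}\label{lem7.3}
Let $\ep>0$. Let $\bar U$ be a stationary or periodic solution of \eqref{2.1} bounded by $R$, and put $\bar z=\cJ P\bar U$.

{\rm(i)} Suppose that all multipliers of $\bar z$ lie inside the unit circle, except for a simple multiplier $1$ when $\bar U$ is nonconstant. Then $\bar U$ is stable. The constants are uniform over compact families of such $\bar z$, which may include $\ep=0$.

{\rm(ii)} If some multiplier lies outside the unit circle, then $\bar U$ is unstable.
\end{lem}

\pf{Proof}
(i) We treat the nonconstant case; in the constant case the phase shifts below are omitted. The relation $\bar z=\cJ P\cH(\bar z)$ shows that $\bar z$ is $C^2$ in $t$. By the hypothesis there is $t_1$ such that, for all $\tau$ and $e\in\cZ$,
\[
D\Phi^{t_1}(\bar z(\tau))e=\alpha\,\dt\bar z(\tau+t_1)+e',\qquad|\alpha|\le C\|e\|_\cZ,\quad\|e'\|_\cZ\le\tfrac18\|e\|_\cZ .
\]
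With $\frac14$ in place of $\frac18$, the same $t_1$ works for nearby members of a family. This gives the uniformity.

Let $U,z$ be given by Theorem \ref{thm4.1} (iii). Then $z$ solves \eqref{4.1} up to an error $O(\mathsf de^{-\gamma t})$. Starting from $\tau_0=0$ and $\|e_0\|_\cZ\le C\mathsf d$, Taylor's formula and Gronwall's inequality allow us to write $z(jt_1)=\bar z(jt_1+\tau_j)+e_j$, with
\[
|\tau_{j+1}-\tau_j|\le C\|e_j\|_\cZ,\qquad
\|e_{j+1}\|_\cZ\le\tfrac14\|e_j\|_\cZ+C\|e_j\|_\cZ^2+C\mathsf d\,e^{-\gamma jt_1}.
\]
For small $\mathsf d$, $e_j\to0$ and $\tau_j\to t_*$ geometrically. Applying $\cH$, we obtain \eqref{4.3}. In particular $|PU|\le R_1$ for all $t$, so $U$ is a global solution.

(ii) The unstable manifold theorem for the $C^1$ map $\Phi^T$ gives a solution $z\not\equiv\bar z$ on $(-\infty,0]$ which stays close to $\bar z$ and satisfies $z-\bar z\to0$ as $t\to-\infty$. By Theorem \ref{thm4.1} (ii), $U=\cH(z)$ solves \eqref{2.1}. It differs from $\bar U$ because $z=\cJ PU$.
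\qed

\subsection{Local bifurcation}

\pf{Proof of Theorem \ref{thm4.2}}
We use the center manifold theorem for semilinear equations (see \cite{VI} and \cite[Chapter 4]{MR}) in the following form. Suppose that the nonlinearity is a $C^k$ map of a Hilbert space into itself, and that the linearization at an equilibrium generates a $C_0$ semigroup with negative essential growth bound. Then there is a locally invariant $C^k$ manifold, tangent to the center subspace, which contains all solutions on $\R$ that stay near the equilibrium. On it the equation is an ordinary differential equation with a $C^k$ vector field.

We extend $\cH$ to $\ep<0$ in the class $C^k$, and add $(\ep,\mu)$ to \eqref{4.1} as constant unknowns. By \eqref{7.1}, the theorem applies at $z_0=\cJ PU_0$. By Lemma \ref{lem7.2}, $D\cH$ identifies the center subspace in $\cZ$ with $X_c$, and the linearized flow on it with $e^{tL_0}$. We thus obtain a parametrization $z=\Xi(\ep,\mu,\xi)$, $\xi\in X_c$, and a vector field $\mathsf g$. Put $\Psi=\cH(\ep,\mu,\Xi)$. Then (i) holds, and $\Psi$ is an embedding near $0$.

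If $O$ and $\delta_*$ are small, each solution in $O$ can be continued backwards for two units of time within the manifold. Theorem \ref{thm4.1} (ii) then gives (ii). If $U$ stays close to $U_0$ on $\R$, then $\cJ PU$ stays close to $z_0$. So (iii) follows from Theorem \ref{thm4.1} (i).
\qed

\pf{Proof of Theorem \ref{thm4.3}}
We apply the classical planar Hopf theorem to $\dot\xi=\mathsf g(\ep,\mu,\xi)$, with $\ep$ as an additional parameter. Its hypotheses hold because, by Theorem \ref{thm4.2} (ii), the two eigenvalues at the equilibrium for $\ep=0$ are the critical eigenvalues of $(\mathrm P_0)$. This gives (i) and (ii). The planar theorem also shows that the nontrivial Floquet exponent of the cycle has the sign of $-\tilde\mu(0,0)$ when this number is nonzero and $\ep,\delta$ are small.

Consider the corresponding solutions of \eqref{4.1}. At $\ep=\delta=0$, Lemma \ref{lem7.2} shows that $1$ is a double multiplier and that the others lie inside the unit circle. By Lemma \ref{lem7.1}, for small $\ep$ and $\delta$ exactly two multipliers are near $1$, and the others remain inside. The tangent planes of the center manifold are invariant, so these two are the multipliers of the planar cycle. The same argument applies to the stationary solution. Lemma \ref{lem7.3} now gives (iii).
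\qed

\pf{Proof of Corollary \ref{cor4.4}}
We must check that the nonlocal term in \eqref{3.2} does not affect Proposition \ref{prop3.2}. In the linearized problem it acts only on functions independent of $x_1$. For these $v=0$, and the equation is $\dt U+AU=0$, which has only negative eigenvalues. So the spectral assumptions of Theorem \ref{thm4.3} hold.

By separation of variables, the simple critical eigenfunctions are trigonometric modes with one pair of wave numbers $(k_1,k_2)$, both nonzero, with $k_2\in\pi\mathbb Z$. The closed span of the modes $(ik_1,jk_2)$ with $i+j$ even is invariant under \eqref{3.5}. The Hopf theorem applies in this subspace, so by uniqueness the subspace contains the branch of Proposition \ref{prop3.2}. There $\langle\vartheta\rangle=\langle\psi\rangle=0$, since $\int_0^1\sin(jk_2x_2)\,dx_2=0$ for even $j$. The branch therefore solves \eqref{3.2}, and $\tilde\mu(0,0)>0$.

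It remains to identify $U_{\rm st}$. For $u=0$ and functions of $x_2$ alone, the equations reduce to
\[
(\mathsf K\hat\theta')'=0,\qquad p_\rho\hat r'+p_\Theta\cdot\hat\theta'=-\rho,\qquad\langle\hat r\rangle=0,
\]
with prescribed boundary values of $\hat\theta$. At $\ep=0$ this is a uniquely solvable linear problem. The implicit function theorem gives a motionless solution with $U=O(\ep)$. By Theorem \ref{thm4.3} (ii), it equals $U_{\rm st}$.
\qed

\subsection{Large solutions}

\pf{Proof of Theorem \ref{thm4.5}}
We begin with (ii). For $(a,\omega)\in L^\infty(\R;E\times\R)$ with $|\omega|\le\frac12$, put $\varphi(\tau)=\int_0^\tau\omega$, $t(\tau)=\tau+\varphi(\tau)$ and
\[
J(a,\omega)(\tau)=\int_{-\infty}^\tau h\big(\cdot+t(\tau)-t(\tau')\big)\,a(\tau')\,(1+\omega(\tau'))\,d\tau' .
\]
Since $\|h^{(j)}(\cdot+t)a\|_\cZ\le C_je^{-\gamma t}|a|$, the map $J$ is smooth with values in $C_b(\R;\cZ)$. We shall solve
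\begin{equation}\label{7.3}
a=P\cH(\ep,\mu,J(a,\omega))
\end{equation}
near $(a,\omega)=(\bar a,0)$, where $\bar a=P\bar U$. A solution of \eqref{7.3} gives the solution $z(t(\tau))=J(a,\omega)(\tau)$ of \eqref{4.1}. By Theorem \ref{thm4.1} (ii), it gives a solution of $(\mathrm P_\ep)$.

Differentiating $J$ and integrating by parts in $\tau'$, we find
\[
DJ(\bar a,0)(a,\omega)=\cJ\hat a+\varphi\,\cJ\dt\bar a,\qquad\hat a=a-\varphi\,\dt\bar a .
\]
The function $\hat a$ grows at most linearly, and $\cT\dt\bar a=\dt\bar U$. By \eqref{7.2}, the linearization of \eqref{7.3} at $\ep=0$, $\mu=\mu_0$, with right-hand side $e$, is
\[
\hat a-P\cT\hat a=e .
\]
Given $e\in L^\infty(\R;E)$, we solve \eqref{4.4} with $g=\Lambda h_2*e$, and put $a=PZ+e$. Then $\hat Z=Z-\varphi\,\dt\bar U$ satisfies $\hat a-P\hat Z=e$ and
\[
\dt\hat Z+A\hat Z+B'(\mu_0,\bar U)\hat Z=\Lambda h_2*(\hat a-P\hat Z).
\]
Hence $\hat Z=\cT\hat a$, and we have found a bounded linear right inverse. The implicit function theorem gives a solution of \eqref{7.3} which is $C^k$ in $(\ep,\mu)$, with $|a-\bar a|+|\omega|\le C\varrho$. All constants depend on $\bar U$ only through $R$ and $N$. Since $\cH$ and $J$ are Lipschitz, (ii) follows.

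For (i), we use the same argument with continuous functions $a$ having the period of $\bar U$, and with constant $\omega$. On periodic functions, $\dt+A+B'(\mu_0,\bar U)$ is a Fredholm operator of index zero. Since the multiplier $1$ is algebraically simple, $\dt\bar U$ spans its kernel and does not lie in its range. Thus \eqref{4.4} has a bounded linear solution operator in this class, and we obtain the family of periodic solutions. The assertions on stability follow from Lemmas \ref{lem7.1}--\ref{lem7.3}. This completes the proof.
\qed

\end{document}
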